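# Vacuum-induced two-body delocalization in a bent quantum wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two fermions are enough for an undriven cavity mode to destroy Anderson localization in one dimension, and that one is not. The system is a disordered chain with a single bend, coupled to a circularly polarized mode. Without the bend it is the model of Guo and Cai, who found subdiffusion numerically for three fermions and argued that two stay localized. For every nonzero coupling and a dense set of bend angles, at low cavity frequency and weak disorder, the two-fermion spectrum has an absolutely continuous part. These states spread at least diffusively, and ballistically if the chain is cut at the bend. The cause is a Chern number in configuration space. The bottom of the spectrum stays localized, so a mobility edge exists.

*Introduction —* A cavity mode couples to all particles in a sample at once, so the interaction it mediates does not decay with distance. Guo and Cai [1] asked whether this can delocalize a one-dimensional (1D) Anderson insulator. Using exact diagonalization with a photon cutoff, they found localization for one fermion, and subdiffusion and a mobility edge for three. They explained the threshold by viewing $N$ fermions as one particle in $N$ dimensions, and inferred that two fermions remain localized.

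To our knowledge, no such delocalization has been proved for any $N$. Short-range interactions [2] and cavity coupling to an extended band [3] enlarge the localization length. The standard multi-particle localization theorems assume decaying interactions [4]. Recent preprints prove localization in two dimensions and extended states in three for independent site energies [5], but the configuration-space potential $\sum_j\mu_{x_j}$ is not of that kind.

Here we show that one bend in the chain lowers the threshold from three fermions to two, which is optimal, and makes the spreading at least diffusive. The results are theorems for the infinite chain with no photon cutoff. Our localization theorems also cover the straight chain of Ref. [1]; the delocalization theorem needs the bend. The mechanism is topological. Related ideas are the Chern bands of 2D materials in chiral cavities [6] and the quantum Hall states of photon pairs in 1D atomic arrays [7].

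*Model and method —* We consider $N$ spinless fermions on $\mathbb Z$, with

$$H=\omega a^\dagger a+\sum_y\Big\{-J\big[e^{iA(y)}c_y^\dagger c_{y+1}+{\rm h.c.}\big]+\mu_yn_y\Big\}.\tag{1}$$

Here $\omega,J>0$, and the $\mu_y$ are independent and uniform in $[-\Delta,\Delta]$. The chain turns by an angle $\theta\in[0,\pi)$ at site $0$. A mode circularly polarized in its plane gives $A(y)=A_1$ for $y<0$ and $A(y)=A_2$ for $y\ge0$, where

$$A_1=g(a+a^\dagger),\qquad A_2=g(e^{-i\theta}a+e^{i\theta}a^\dagger).$$

For $\theta=0$ this is exactly the Hamiltonian of Ref. [1]. In general,

$$[A_1,A_2]=2\pi i\alpha,\qquad \alpha=\frac{g^2\sin\theta}{\pi}.$$

We measure spreading by $w(t)^2=\sum_yy^2\langle n_y\rangle_t$. We call $H$ *localized* in an open energy set $O$ if two conditions hold. First, its spectrum in $O$ is pure point. Second, $\sup_tw(t)<\infty$ for every initial state $\varphi(H)\psi$, where $\varphi\in C_c(O)$ and $\psi$ involves finitely many fermion configurations. Proofs not given in the main text are in the Supplemental Material (SM).

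*Localization of a single fermion —* One fermion stays localized, however strong the coupling and however weak the disorder.

**Theorem 1.** *For $N=1$, any $g,\theta,\omega,J$ and any $\Delta>0$, $H$ is almost surely localized in all of $\mathbb R$.*

*Delocalization in a 1D two-body problem —* Adding a second fermion changes the spectral type.

**Theorem 2.** *Let $N=2$, $g>0$, $0<\theta<\pi$, and let $\alpha$ be rational. There is $c=c(g,\theta)>0$ such that, for $\omega<cJ$ and $\Delta<c\sqrt{\omega J}$, some nonempty bounded open interval $I$ has the following properties for every potential with $|\mu_y|\le\Delta$.*

*(a) The absolutely continuous (a.c.) spectrum of $H$ contains $I$.*

*(b) Every initial state with an a.c. component in $I$ obeys, for some $c'>0$ and all large $T$,*

$$\frac1T\int_0^Tw(t)^2\,dt\ \ge\ c'T.\tag{2}$$

*There is a site $y$ such that this applies to fermions at $y,y+1$ with the mode in a coherent state $|\zeta\rangle$, for all $\zeta\in\mathbb C$ outside a closed discrete set. In particular it applies for all sufficiently small $\zeta\ne0$.*

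*(c) If site $0$ is removed and each arm holds one fermion, (a) remains true, and states with an a.c. component in $I$ obey (2) with $c'T^2$ on the right.*

*For $g=\sqrt\pi$, $\theta=\pi/2$ and $\omega=4J/(5\pi)$, all three conclusions hold whenever $\Delta\le0.23J$.*

Thus $w$ grows at least as $t^{1/2}$ in the time-averaged sense, whereas Ref. [1] found an exponent below $1/2$ with three fermions. For each $g$ the admissible angles are dense, so the bend can be arbitrarily small.

*Mapping a 1D two-body problem to a 2D Chern insulator —* The configurations form the half-plane $\mathcal X=\{x_1<x_2\}$. In the quadrant $\mathcal Q=\{x_1<0<x_2\}$ the fermions occupy different arms. There $H$ coincides with $B+\mu_{x_1}+\mu_{x_2}$, where $B$ is the translation-invariant operator on $\mathbb Z^2$ with Bloch Hamiltonian

$$B(k)=\omega a^\dagger a-2J\cos(k_1+A_1)-2J\cos(k_2+A_2).$$

Let $E_1(k)\le E_2(k)\le\dots$ be its eigenvalues. Suppose that a spectral gap $(E_-,E_+)$ of width $\Gamma$ lies above the first $r\ge1$ bands. Their projection $P(k)$ has Chern number $\mathcal C=\frac i{2\pi}\int{\rm Tr}\,P[\partial_1P,\partial_2P]\,d^2k$. A sum rule, in the spirit of Onishi and Fu [8], shows that any gap wider than the photon energy is topological.

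**Lemma 1.** *If $\alpha>0$, then $|\alpha\,\mathcal C-r|\le r\omega/\Gamma$. Hence $\mathcal C\neq0$ whenever $\Gamma>\omega$.*

*Proof.* Write $a=(q+ip)/\sqrt2$, $k_1=\sqrt2gu_1$ and $k_2=\sqrt2g(u_1\cos\theta+u_2\sin\theta)$. In the variables $u$ the Brillouin zone has area $2\pi/\alpha$, and the cosines depend only on $q+u_1$ and $p+u_2$. With derivatives taken in $u$,

$$\partial_1B=i[p,B]-\omega q,\qquad \partial_2B=-i[q,B]-\omega p.$$

For eigenstates $n\le r<m$, put $\lambda=\omega/(E_m-E_n)\le\omega/\Gamma$. Perturbation theory gives

$$(\partial_1P)_{mn}=ip_{mn}+\lambda q_{mn},\qquad(\partial_2P)_{mn}=-iq_{mn}+\lambda p_{mn}.$$

Let $\sum$ run over these pairs, let $\langle\cdot\rangle$ be the zone average, and set $b={\rm Im}(\bar q_{mn}p_{mn})$. Substitution gives

$$\alpha\,\mathcal C=2\Big\langle\sum\big[\lambda(|q_{mn}|^2+|p_{mn}|^2)-(1+\lambda^2)b\big]\Big\rangle.$$

From ${\rm Tr}\,P[q,p]=ir$ we get $2\sum b=r$. Therefore $\partial_1{\rm Tr}(Pq)=2\sum\lambda|q_{mn}|^2-r$ and $\partial_2{\rm Tr}(Pp)=2\sum\lambda|p_{mn}|^2-r$. Both derivatives average to zero by periodicity. It follows that $\alpha\,\mathcal C-r=-2\langle\sum\lambda^2b\rangle$. The modulus of this is at most $(\omega/\Gamma)\langle\sum\lambda(|q_{mn}|^2+|p_{mn}|^2)\rangle=r\omega/\Gamma$. ∎

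**Lemma 2.** *For rational $\alpha>0$ and small $\omega/J$, $B$ has such a gap with $\Gamma\ge c(g,\theta)\sqrt{\omega J}$. At the explicit parameters of Theorem 2, $\Gamma>0.95J$.*

Theorem 2 uses only $\Gamma>\max(\omega,4\Delta)$, and holds with $I=(E_-+2\Delta,E_+-2\Delta)$. This condition is open, because the resolvent of $B(k)$ is norm continuous in all parameters. So rationality of $\alpha$ is not a fine tuning. For integer $\alpha$, $B(k)$ is the confined grid-state Hamiltonian of Ref. [9]; Chern numbers of harmonically trapped Hofstadter models appear in Ref. [10].

Chern insulators are known to have a.c. edge spectrum [11–13]. Our quadrant, however, borders the regions where both fermions share an arm, and these need not be gapped. We avoid them by counting the probability flow across the line $x_1+x_2=0$, where the center of mass passes the bend. Within $\mathcal X$ this line is a single ray through the middle of $\mathcal Q$, so the flow is quantized whatever happens elsewhere.

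*Eigenstate properties and mobility edge —* Low-energy states remain localized despite the infinite range of the interaction.

**Theorem 3.** *For every $N$ and $\Delta>0$ there is $\epsilon=\epsilon(N,\Delta,J)>0$ such that, for all $g,\theta,\omega$, $H$ is almost surely localized in $(-\infty,\Sigma+\epsilon)$, where $\Sigma=\inf\sigma_{\rm ess}(H)$.*

In the setting of Theorem 2 there are thus infinitely many localized eigenstates at low energy and a.c. spectrum higher up. The onset of continuous spectrum is a mobility edge, located between $\Sigma+\epsilon$ and $\inf I$.

*Effect of interactions —* Ref. [1] asked what direct interactions would do. Theorem 2 remains true if one adds any bounded pair potential $\Phi(x_2-x_1)$ that tends to zero at large distance. This includes nearest-neighbor and Coulomb interactions of any strength.

*Conclusion and outlook —* In the model (1), the smallest number of fermions that the cavity can delocalize is exactly two. Three-body delocalization in the straight chain, where time reversal forces $\mathcal C=0$, remains unproved. We have also not shown that the spectrum in $I$ is purely a.c., or that $\zeta=0$ avoids the exceptional set in Theorem 2(b). The effect of photon loss is a further open question.

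---

# Supplemental material

We set $J=1$. Positive constants $C,c$ may change from line to line. For configurations $x,y$, the block $K(x,y)$ of an operator $K$ acts on photon space. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

Any restriction $K$ of $H$ to a set of configurations differs from $\omega a^\dagger a$ by a uniformly bounded operator. For a bounded interval $I$, $(1+a^\dagger a)1_I(K)$ is therefore bounded, and

$${\rm Tr}[1_x1_I(K)]\le C\tag{S1}$$

uniformly in $x$ and $K$.

## I. A wide gap: proof of Lemma 2

Let $V=-2\cos A_1-2\cos A_2$ and $v_0=\min\sigma(V)$. A displacement maps $B(k)+\omega/2-v_0$ to

$$\tilde B(u)=\tfrac\omega2\big[(q-u_1)^2+(p-u_2)^2\big]+V-v_0\ \ge0.$$

Its eigenvalues $e_n(u)$ are periodic in $u$.

*Narrow bands.* For a unit vector $\psi$, the triangle inequality shows that $\langle\psi,\tilde B(u)\psi\rangle^{1/2}$ is Lipschitz in $u$ with constant $\sqrt{\omega/2}$. By min–max, so is $\sqrt{e_n(u)}$. A band that reaches energies $O(\sqrt\omega)$ thus has width $O(\omega^{3/4})$.

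*One low state.* Let $\chi^2$ be the centered Gaussian density of variance $R^2$, and put $\psi_u=\chi(p-u_2)\chi(q-u_1)\psi$. Then $\int\|\psi_u\|^2d^2u=1$. Using $\int\chi(s)\chi(s+t)\,ds=e^{-t^2/8R^2}$ and $\int\chi'^2=1/4R^2$, we find

$$\int\langle\psi_u,\tilde B(u)\psi_u\rangle\,d^2u=\omega\Big(R^2+\frac1{8R^2}\Big)+e^{-g^2/4R^2}\langle\psi,V\psi\rangle-v_0.$$

Take $R^2=\omega^{-1/2}$ and let $\langle\psi,V\psi\rangle\to v_0$. This gives $\min e_1\le C_1\sqrt\omega$ for $\omega\le1$.

*Few low states.* The exponential series gives an absolutely convergent expansion $e^{-\beta(V-v_0)}=\sum_{n\in\mathbb Z^2}b_ne^{i(n_1A_1+n_2A_2)}$. By the Golden–Thompson inequality,

$${\rm Tr}\,e^{-\beta\tilde B(0)}\le\frac1{1-e^{-\beta\omega}}\sum_n|b_n|\,e^{-\frac12g^2|n_1+n_2e^{i\theta}|^2\coth(\beta\omega/2)}.\tag{S2}$$

Taking the coefficient of the identity in such expansions defines a tracial state $\tau$, the infinite-temperature limit of the oscillator's thermal states. Hence $|b_n|\le b_0=\tau(e^{-\beta(V-v_0)})$.

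Let $Q$ be the denominator of $\alpha$. Replace each $e^{iA_j}$ in $V$ by $e^{i\phi_j}$ times a $Q\times Q$ clock or shift matrix, keeping the same commutation relation. This gives the Harper matrix $V_\phi$. Checking on monomials shows that $\tau(F(V))$ is the $\phi$-average of $Q^{-1}{\rm tr}F(V_\phi)$. In particular $V_\phi\ge v_0$. Chambers' relation [14] states that, after a shift of $\phi$,

$$\det(E-V_\phi)=D(E)-2\cos Q\phi_1-2\cos Q\phi_2,$$

where the polynomial $D$ is independent of $\phi$. There are no zeros with $E<v_0$, so $|D(v_0)|\ge4$. An eigenvalue below $v_0+\delta$ thus requires $|\cos Q\phi_1+\cos Q\phi_2|\ge2-C\delta$, which confines $\phi$ to an area $O(\delta)$. Hence $b_0\le C/\beta$, and for $\beta=\omega^{-1/2}$ the right side of (S2) stays bounded as $\omega\to0$.

The number of eigenvalues $e_n(0)\le4C_1\sqrt\omega$ is therefore bounded independently of $\omega$. For small $\omega$, the first band lies below $2C_1\sqrt\omega$, and only a bounded number of bands meet $[2C_1\sqrt\omega,3C_1\sqrt\omega]$. Each has width $O(\omega^{3/4})$, so they leave a gap of width at least $c\sqrt\omega$.

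*The explicit parameters.* Now $A_1=\kappa q$ and $A_2=\kappa p$ with $\kappa^2=2\pi$, and $v_0=-4$. Apply the Zak transform

$$\psi\mapsto\kappa^{-1/2}e^{-iX_1X_2/2}\sum_ne^{-in\kappa X_2}\psi(X_1+n\kappa),\qquad|X_j|\le\kappa/2.$$

It sends $q$, $p$, $e^{iA_j}$ to $i\partial_2+X_1/2$, $-i\partial_1+X_2/2$, $e^{i\kappa X_j}$. A gauge factor moves $u$ into the boundary conditions. Then $\tilde B$ becomes $\frac\omega2(-i\nabla-\mathcal A)^2+W$, with $|\mathcal A|=|X|/2$ and $W=2\sum_j(1-\cos\kappa X_j)$. Its form domain lies between the Dirichlet and Neumann domains.

Since $W\ge8|X|^2/\pi$, we have $\frac\omega2|\mathcal A|^2\le\eta^2W$ with $\eta^2=\pi\omega/64=1/80$. By Cauchy–Schwarz, the form lies between $1-\eta$ and $1+\eta+\eta^2$ times the form with $\mathcal A=0$. With $\kappa X_j=2z-\pi$, the latter separates into two copies of $\frac15(-\partial_z^2+10\cos2z+10)$ on $[0,\pi]$.

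This is Mathieu's operator with parameter $5$. Its first two Neumann characteristic values are $-5.8000$ and $1.8582$, and its first Dirichlet value is $-5.7901$, to four decimals [15]. Therefore

$$e_1\le\tfrac15(1+\eta+\eta^2)(8.42)<1.90,\qquad e_2\ge\tfrac15(1-\eta)(16.058)>2.85.\qquad∎$$

## II. Absolutely continuous spectrum: proof of Theorem 2(a)

We include the interaction $\Phi$, and follow the strategy of Refs. [12,13]. Two published results are used.

* **(A)** [11] Let $U$ be unitary and $\Pi$ an orthogonal projection. If $[U,\Pi]$ is trace class and $\Pi U\Pi$ has nonzero Fredholm index on ${\rm Ran}\,\Pi$, then the a.c. spectrum of $U$ is the whole circle.
* **(B)** [13] Consider two finite-range Hamiltonians on $\ell^2(\mathbb Z^2;\mathbb C^m)$ with a common gap, and let $K$ equal one of them on a set $\mathcal Q$ and the other outside. Let a smooth function $f$ drop from $1$ to $0$ inside the gap. Let $\Pi$ project onto a set whose boundary separates from $\partial\mathcal Q$ at least as a power of the distance from the origin. Then the index of $\Pi e^{2\pi if(K)}\Pi$ is, up to sign, the difference of the Chern numbers times the intersection number of the two boundaries.

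Fix any $[E',E'']\subset I$ and a smooth $f$ equal to $1$ below $E'$ and to $0$ above $E''$. Set

$$h=e^{2\pi if}-1\in C_c^\infty,\qquad U=1+h(H),\qquad\Pi=1_{\{x_1+x_2>0\}}.$$

*Locality.* Write $|x|=|x_1|+|x_2|$. Let $K$ and $K'$ each consist of $\omega a^\dagger a$, a bounded potential, and nearest-neighbor hopping blocks of norm at most $1$. Suppose they coincide within distance $d$ of $x$. In the Dyson series in the hopping, the $(x,y)$ blocks of $e^{itK}$ and $e^{itK'}$ differ only through paths of length at least $\ell=\max(d,|x-y|)$. Their difference is thus bounded by $\min\{2,\sum_{n\ge\ell}(4|t|)^n/n!\}$.

Integrating against $\hat h(t)$ shows that $Z=[h(K)-h(K')](x,y)$ has norm at most $C_m(1+\ell)^{-m}$ for every $m$. Also $(1+a^\dagger a)Z(1+a^\dagger a)$ is uniformly bounded, so the $n$th singular value of $Z$ is at most $C/n^2$. Hence $\|Z\|_1\le C\|Z\|^{1/2}$.

Take $K=H$ and $K'=B+\mu_{x_1}+\mu_{x_2}+\Phi\,1_{\{x_2-x_1>R\}}$ on $\mathbb Z^2$. For a large fixed $R$, $K'$ has no spectrum in $[E',E'']$, so $h(K')=0$. With $d(x)=\max\{0,\min(-x_1,x_2)\}$, the two operators coincide within distance $d(x)-R$ of $x$ whenever $d(x)>R$. Thus

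$$\|h(H)(x,y)\|_1\le C_m\big(1+d(x)+|x-y|\big)^{-m}.\tag{S3}$$

*Trace class.* The block $[U,\Pi](x,y)$ vanishes unless $x$ and $y$ lie on opposite sides of the cut, and then $|x_1+x_2|\le|x-y|$. Every $x\in\mathcal X$ satisfies

$$|x|=2d(x)+|x_1+x_2|.$$

By (S3), the nonzero blocks have trace norm at most $C_m(1+|x|+|x-y|)^{-m}$. This is summable, so $[U,\Pi]$ is trace class. No spectral information outside $\mathcal Q$ was needed.

*Index.* We deform $H$ in three steps. Throughout, $U$ is norm continuous and (S3) holds, so the index is constant.

1. Scale $\mu$ and $\Phi$ to zero.
2. Scale to zero the hopping between $\mathcal Q$ and the rest of $\mathcal X$. The rest consists of two mutually disconnected regions, $x_2\le0$ and $x_1\ge0$. On each of them $\Pi$ is constant, so they do not contribute to the index.
3. Interpolate linearly from $e^{iA_j}$ to $\Theta e^{iA_j}\Theta$, where $\Theta$ projects onto at most $M$ photons. By compactness, $\|(e^{\pm iA_j}-\Theta e^{\pm iA_j}\Theta)(1+a^\dagger a)^{-1}\|\to0$ as $M\to\infty$. For large $M$, $[E',E'']$ therefore stays in the bulk gap and $\mathcal C$ is unchanged. At the end, the states with more than $M$ photons decouple and lie above $E''$.

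What remains is a Chern insulator on $\mathcal Q$ with finitely many orbitals. Extend it by a large constant on $\mathbb Z^2\setminus\mathcal Q$. The line $x_1+x_2=0$ crosses $\partial\mathcal Q$ once and separates from it linearly. By (B) the index is $\pm\mathcal C$, which is nonzero by Lemmas 1 and 2.

By (A), $U$ has a.c. spectrum. If $H$ were purely singular on $[E',E'']$, then $U$ would be purely singular, since a smooth function maps null sets to null sets. So $H$ has a.c. spectrum in every subinterval of $I$. The same proof applies to the restriction of $H$ to $\mathcal Q$, which is the cut chain of part (c). ∎

## III. Spreading: proof of Theorem 2(b,c)

We use the argument of Ref. [16]. Let the unit vector $\psi$ have an a.c. component in $I$. Choose a Borel set $S$, with closure in $I$, such that $\phi=1_S(H)\psi\ne0$ has a bounded spectral density. Plancherel's theorem gives $\int|\langle e,\phi_t\rangle|^2dt\le C\|1_S(H)e\|^2$ for every vector $e$. Summing over a basis,

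$$\int\|1_{|x|\le R}\,\phi_t\|^2dt\le C\,{\rm Tr}[1_{|x|\le R}1_S(H)]\le CR^\nu.$$

For the connected chain, (S1) gives $\nu=2$. For the cut chain, apply (S3) to a smooth $h\ge1_S$ supported in $I$. The trace then comes from the two edges of $\mathcal Q$, and $\nu=1$.

Now use

$$\|\phi\|^2=\langle\phi_t,\psi_t\rangle\le\|1_{|x|\le R}\,\phi_t\|+\|1_{|x|>R}\,\psi_t\|.$$

For $R^\nu=cT$ with small $c$, the first term averages over $[0,T]$ to at most $\|\phi\|^2/2$. The average of $\|1_{|x|>R}\psi_t\|^2$ is then at least $\|\phi\|^4/4$, so the average of $w^2$ is at least $c'T^{2/\nu}$.

It remains to exhibit the initial states in (b). Let $\mathcal K\neq0$ be the a.c. subspace in $I$. Suppose all vectors of $\mathcal K$ vanish for $x_2-x_1\le m$, where $m\ge1$. For $\phi\in\mathcal K$ we then have $(H\phi)(y,y+m)=0$. Since the hopping blocks are unitary,

$$\|\phi(y-1,y+m)\|=\|\phi(y,y+m+1)\|\quad\text{for all }y.$$

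Square summability forces these norms to vanish, and induction on $m$ gives $\mathcal K=0$, a contradiction. So $\mathcal K$ has weight on some configuration $(y,y+1)$. The projection of $|y,y+1\rangle\otimes e^{\zeta a^\dagger}|0\rangle$ onto $\mathcal K$ is then a nonzero entire function of $\zeta$, and its zeros are isolated. ∎

## IV. Localization at low energy: proof of Theorem 3

We combine rare barriers [17] with a two-region nonresonance argument [18]. Let $\rho(x)=\max_j|x_j|$, and let $H_{[u,v]}$ be the restriction of $H$ to the shell $u\le\rho\le v$. By (S1), it has $O(L^N)$ eigenvalues below any fixed energy when $v\le5L$.

**Lemma 3.** *Almost surely, for every bounded interval $I$ and all large $L$, the following holds. Given two disjoint shells in $\rho\le5L$, each $E\in I$ is at distance at least $\eta_L=L^{-2N-7}$ from the spectrum of at least one of them.*

*Proof.* Let the shells be $[u,v]$ and $[u',v']$ with $v<u'$. Condition on the $\mu_y$ with $|y|\le v$, which fixes the inner spectrum. Raising all $\mu_y$ with $u'\le|y|\le v'$ by $t$ raises each outer eigenvalue by at least $t$. It changes their joint law by at most $CLt$ in total variation. A given outer eigenvalue therefore lies within $2\eta_L$ of a given inner one with probability at most $CL\eta_L$. Summing over $O(L^{2N})$ pairs of eigenvalues and $O(L^4)$ pairs of shells gives $O(L^{-2})$, and Borel–Cantelli applies. ∎

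Call the slice $\rho=b$ *opaque* at $E$ if every solution of $(H-E)\psi=0$ on $\rho\le5L$ satisfies

$$\|1_{\rho=b}\psi\|\le L^{-3N-9}\|1_{\rho\le6L}\psi\|.$$

**Lemma 4.** *Assume the conclusion of Lemma 3. If, for all large $L$ and all $E\in I$, both $[L,2L]$ and $[4L,5L]$ contain an opaque slice, then $H$ is localized in the interior of $I$.*

*Proof.* Let $\psi$ be an eigenfunction of $H_{[0,M]}$, $M\ge6L$, with energy in $I$. Let $b_1<b_2$ be its opaque slices. The restrictions of $\psi$ to the shells $[0,b_1-1]$ and $[b_1+1,b_2-1]$ solve their eigenvalue equations up to an error $CL^{-3N-9}\|1_{\rho\le6L}\psi\|$. By Lemma 3, one of these restrictions has norm at most this error divided by $\eta_L$. Hence

$$\|1_{\rho<L}\psi\|\,\|1_{2L<\rho<4L}\psi\|\le CL^{-N-2}\|1_{\rho\le6L}\psi\|^2.$$

Sum over the eigenfunctions using (S1), and let $M\to\infty$ by strong resolvent convergence. For continuous $\varphi$ supported in $I$ we get

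$$\sup_t\|1_{2L<\rho<4L}\,e^{-itH}\varphi(H)1_{\rho<L}\|\le C\|\varphi\|_\infty L^{-2}.$$

Summing over $L=\lceil(3/2)^j\rceil$ bounds $w(t)$. Since $1_{\rho\le R}(H+i)^{-1}$ is compact, the RAGE theorem gives pure point spectrum. ∎

*Barriers occur.* Let $\epsilon\le\min(1,\Delta/3)$ and $m=\lfloor\Delta\ln L/(60\epsilon)\rfloor$. Say that there is a barrier at $b$ if $\mu_y\ge-\Delta+3\epsilon$ whenever $\big||y|-b\big|\le2m$. This has probability at least $e^{-30\epsilon m/\Delta}\ge L^{-1/2}$. Each of $[L,2L]$ and $[4L,5L]$ has room for $cL/\ln L$ independent candidates. Almost surely, both contain a barrier for all large $L$.

*Barriers cost energy.* We claim that $H_{[b-m,b+m]}\ge\Sigma+2\epsilon$ for large $L$. Order the positions as $x_1<\dots<x_N$. Use a smooth partition $\chi_+^2+\chi_-^2=1$ in the variable $(x_1+x_N)/m$, with $\chi_\pm$ supported where $\pm(x_1+x_N)\ge-m$. The IMS localization error is $O(m^{-2})$.

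In the $\chi_+$ piece $\psi$ of a state in the shell, $x_N$ lies inside the barrier. Translate this coordinate alone to a sequence of ever more distant stretches of the right arm on which $\mu\to-\Delta$. Such stretches exist almost surely. The translation preserves the photon and hopping energies, and lowers the potential energy by at least $(3\epsilon-o(1))\|\psi\|^2$. The translates tend weakly to zero, so their energy is asymptotically at least $\Sigma\|\psi\|^2$. Thus $\langle\psi,H\psi\rangle\ge(\Sigma+3\epsilon)\|\psi\|^2$. The $\chi_-$ piece is treated by moving $x_1$ to the left, and the claim follows.

*Barriers are opaque.* Let $E\le\Sigma+\epsilon$ and $\gamma=\sqrt{\epsilon/4N}$. Conjugation by $e^{\gamma|\rho-b|}$ changes the Hermitian part of $H_{[b-m,b+m]}-E$ by at most $2N(\cosh\gamma-1)\le\epsilon/2$. The resolvent between the center and the boundary of the shell is therefore at most $(2/\epsilon)e^{-\gamma m}$. Choose $\epsilon$ so small that $\Delta/(120\sqrt{N\epsilon})>3N+9$. Then $b$ is opaque for large $L$, and Lemma 4 proves the theorem. ∎

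## V. One fermion: proof of Theorem 1

Each arm is unitarily equivalent to a piece of straight chain, through a rotation of the phase of $a$. Steps 1 and 2 therefore concern $\theta=0$. Fix an energy $E_0$.

**Step 1. There is a potential $v$ with $\sup|v_y|<\Delta$ for which $E_0$ lies in a spectral gap.**

The clean Bloch Hamiltonian $\omega a^\dagger a-2\cos(k+A_1)$ is a confining 1D Schrödinger operator in $q$. Its eigenvalues $\varepsilon_n(k)$ are simple, analytic and even, with analytic periodic unit eigenvectors $u_n(k)$. By adding a small constant to $v$, we may replace $E_0$ by any nearby $E$.

Choose $E$ to be a regular value of all bands. There are finitely many Fermi points $i=(n_i,k_i)$; if there are none, we are done. Each $k_i$ is analytic in $E$, with slope $s_i=dk_i/dE\ne0$. Avoiding a discrete set of energies, we may assume that any relation $s_i=s_j$ or $k_i-k_j=\pm2k_l$ (mod $2\pi$) that holds at $E$ holds identically nearby.

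If $s_i=s_j$, then $\varepsilon_{n_i}$ is a translate of $\varepsilon_{n_j}$. The bands are strictly ordered, so $n_i=n_j$ and $k_i-k_j$ is a period of that band. The points with a given slope $s>0$ are thus $(n,k_s+t)$, where $t$ runs through the periods of one band $\varepsilon_n$ modulo $2\pi$. Those with slope $-s$ are $(n,-k_s+t)$. The overlap $\langle u_n(k+t),u_n(-k+t)\rangle$ is real analytic and equals $1$ at $k=0$. We may therefore also assume that it is nonzero at $k=k_s$.

Take

$$v_y=2\epsilon\sum_{s>0}e^{\lambda s^2}\cos(2k_sy).$$

Its matrix between Fermi points is $\epsilon M$, where $M_{ij}=e^{\lambda s^2}\langle u_i,u_j\rangle$ if $k_i-k_j=\pm2k_s$, and $M_{ij}=0$ otherwise. Differentiating this relation gives $s_i-s_j=\pm2s$. With $S={\rm diag}(e^{-\lambda s_i^2/2})$, the corresponding entries of $SMS$ are

$$e^{-\lambda(s_i+s_j)^2/4}\langle u_i,u_j\rangle.$$

As $\lambda\to\infty$, $SMS$ tends to a direct sum $M_\infty$ of invertible off-diagonal $2\times2$ blocks, which pair $k_s+t$ with $-k_s+t$.

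Let $D={\rm diag}(1/s_i)$. The matrix $SDS$ anticommutes with $M_\infty$, so $(\kappa SDS+M_\infty)^2\ge M_\infty^2$ for all real $\kappa$. For a large fixed $\lambda$, $\kappa D+M$ is therefore invertible for all real $\kappa$. Since $D$ is invertible too, homogeneity gives

$$\|(\kappa D+\epsilon M)^{-1}\|\le C/(|\kappa|+\epsilon).$$

Now compress $H-E$ to the Bloch states $u_{n_i}(k_i+\kappa)$ with $|\kappa|\le\sqrt\epsilon$. For small $\epsilon$ the compression is diagonal in $\kappa$ and equals $\kappa D+\epsilon M+O(\kappa^2+\epsilon|\kappa|)$. Its inverse is $O(1/\epsilon)$. On the complementary subspace the inverse is $O(\epsilon^{-1/2})$, and the coupling between the two is $O(\epsilon)$. The Schur correction is $O(\epsilon^{3/2})$, so $H-E$ is invertible for small $\epsilon$. This proves Step 1.

The gap survives small changes of the potential. We can thus choose $0<\delta<\Delta-\sup|v|$, $\gamma>0$ and an interval $I$ around $E_0$ with the following property. Say that there is a *mirror* at $b$ if $|\mu_{b+y}-v_y|\le\delta$ for $|y|\le m$. Then, for $E\in I$, any solution of $(H-E)\psi=0$ on this block obeys

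$$\|\psi(b)\|\le Ce^{-\gamma m}\sum_{|y|\in\{m,m+1\}}\|\psi(b+y)\|,\tag{S4}$$

with $C$ independent of $m$. To see this, continue the potential by $v$ outside the block and apply the Combes–Thomas bound to the truncated solution. A mirror has probability $\pi_m=(\delta/\Delta)^{2m+1}$.

**Step 2. Fractional moments decay exponentially.**

Let $G_{[u,v]}$ be the resolvent at $E\in I$ on the sites $u,\dots,v$. Lemma 3.1 of Ref. [19] states that, for maximally dissipative $A$ and Hilbert–Schmidt $M_1,M_2$,

$$\big|\{\lambda:\|M_1(A-\lambda+i0)^{-1}M_2\|_2>t\}\big|\le C\|M_1\|_2\|M_2\|_2/t.$$

Apply this to the Schur complement on a set of sites with projection $P$, whose potentials are all shifted by $\lambda$. For $0<s<1$ and $\lambda$-independent $M_1,M_2$ it gives

$$\int_{-\Delta}^{\Delta}\|M_1PGPM_2\|_2^s\,d\lambda\le C_s\|M_1\|_2^s\|M_2\|_2^s.\tag{S5}$$

Real $E$ is reached by Fatou's lemma, since a fixed $E$ is almost surely not an eigenvalue.

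Write $H-E=R^{-1}+Y$, where $R=(1+\omega a^\dagger a)^{-1}$ and $Y$ is bounded with range one. Then $G=R-RYR+RYGYR$. The factors $1_xRY$ and $YR1_y$ are Hilbert–Schmidt and affine in $\lambda$. Applying (S5) term by term gives

$$\mathbb E'\|G_{[u,v]}(x,y)\|_2^{1/2}\le C,\tag{S6}$$

where $\mathbb E'$ averages only the at most six potentials within distance one of $x$ or $y$.

Put $X_\ell=\|G_{[1,\ell]}(1,\ell)\|_2^{1/4}$ and $a_\ell=\mathbb EX_\ell$. For $1<b<\ell$, the resolvent identity gives

$$\begin{aligned}G_{[1,\ell]}(1,\ell)&=G_{[1,b-1]}(1,b-1)\,e^{iA_1}G_{[1,\ell]}(b,\ell),\\G_{[1,\ell]}(b,\ell)&=G_{[1,\ell]}(b,b)\,e^{iA_1}G_{[b+1,\ell]}(b+1,\ell).\end{aligned}\tag{S7}$$

Averaging over $\mu_b$ with (S5), and using independence, we get $a_{\ell+\ell'+1}\le Ca_\ell a_{\ell'}$.

We next show that $a_\ell\to0$. Fix $m$ and fill $[2,\ell-1]$ with disjoint blocks of length $2m+1$. If the block at $b$ is a mirror, apply (S4) to the column $G_{[1,\ell]}(\cdot,\ell)$ in the first line of (S7). Cauchy–Schwarz and (S6) give

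$$\mathbb E[1_{\text{mirror at }b}\,X_\ell]\le Ce^{-\gamma m/4}\pi_m.$$

Here $C$ is independent of $m$ and $\ell$, because dropping the mirror condition on six variables costs at most a factor $(\Delta/\delta)^6$.

Let $Z_\ell$ be the fraction of blocks that are mirrors, divided by $\pi_m$. Then $\mathbb E[Z_\ell X_\ell]\le Ce^{-\gamma m/4}$. As $\ell\to\infty$, $Z_\ell\to1$ in $L^2$, while $X_\ell$ is bounded in $L^2$ by (S6). So $\limsup a_\ell\le Ce^{-\gamma m/4}$ for every $m$, and $a_\ell\to0$ uniformly on $I$. Submultiplicativity now yields $a_\ell\le Ce^{-c\ell}$.

**Step 3. Opaque slices exist at every energy in $I$.**

Return to the bent chain. Choose two disjoint shells of half-width $\lfloor L/5\rfloor$ in $[L,2L]$, and two in $[4L,5L]$. Each shell consists of one straight segment on each arm. Let $F(E)$ be the sum of the norms of the center-to-end resolvent blocks of these segments. Step 2, the resolvent identity as in (S7), and (S6) give $\mathbb EF(E)^{1/8}\le Ce^{-cL}$.

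By Fubini, Markov's inequality and Borel–Cantelli, almost surely for all large $L$ we have $F\le e^{-c'L}$ outside a subset of $I$ of measure at most $e^{-c'L}$. Every $E\in I$ is then within $2e^{-c'L}$ of an energy $E'$ with $F(E')\le e^{-c'L}$.

By Lemma 3, one shell in each pair has resolvent norm at most $1/\eta_L$ at $E$. Its resolvents at $E$ and $E'$ differ by $O(e^{-c'L}\eta_L^{-2})$, so its central slice is opaque at $E$. Lemma 4 gives localization near $E_0$. A countable cover of $\mathbb R$ and a partition of unity complete the proof. ∎
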